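# Counting graph homomorphisms modulo composite numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Goldberg and Richerby classified the complexity of counting homomorphisms to a cactus graph modulo 2. Bulatov and Kazeminia later did so for all graphs and all prime moduli, leaving prime powers open. We prove an explicit dichotomy that contains both theorems and covers every modulus for cactus graphs, square-free graphs and block graphs. Its hardness half applies to all graphs and all moduli, and holds on inputs of bounded degree.

The main tool applies to any finite relational structure: counting modulo $p^\ell$ is equivalent to an explicit finite list of pinned counting problems modulo $p$. We also show that a dichotomy for all simple graphs modulo $p^2$ is equivalent to the open dichotomy for all counting constraint satisfaction problems modulo $p$.

## 1. Introduction

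Structures are finite and relational. A *graph* has one symmetric binary relation, and it is *simple* if it has no loops. Loops are allowed in targets and inputs. For a simple target, an input with a loop has no homomorphisms, so our results then hold for simple inputs.

For a fixed structure $H$, the problem $\#_k\mathrm{Hom}(H)$ asks for the number $\hom(G,H)$ of homomorphisms from an input $G$ to $H$, modulo $k$. In $\#_k\mathrm{Ret}(H)$ the input also contains a partial map $\tau:V(G)\to V(H)$, which *pins* some vertices. The task is then to compute the number $\mathrm{ret}(G,\tau;H)$ of homomorphisms extending $\tau$, modulo $k$.

The class $\#_k\mathrm P$ consists of $\#\mathrm P$ functions reduced modulo $k$. Counting the solutions of a 3-CNF modulo $k$, written $\#_k\mathrm{SAT}$, is complete for it. All reductions are polynomial-time Turing reductions.

A graph is *trivial* if each component is an isolated vertex, a complete bipartite graph, or a complete graph with all loops. Pinned homomorphisms to a trivial graph can be counted exactly in polynomial time.

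### 1.1 Previous results

Dyer and Greenhill [5] proved that exact counting is $\#\mathrm P$-complete for every nontrivial graph, even on inputs of bounded degree.

For a prime $p$, Faben and Jerrum [6] repeatedly restricted $H$ to the fixed points of an automorphism of order $p$. This gives a graph $H^{*p}$ with no such automorphism and the same counts modulo $p$. They classified trees modulo 2. Göbel, Goldberg and Richerby [9] classified cactus graphs modulo 2. Further cases followed [8, 10, 11, 15, 17], and [8] also gave an exponential lower bound for $K_4$-minor-free targets modulo 2. The best known result is the following.

**Theorem (Bulatov and Kazeminia [2]).** For every graph $H$ and prime $p$, $\#_p\mathrm{Hom}(H)$ is solvable in polynomial time if $H^{*p}$ is trivial, and is $\#_p\mathrm P$-complete otherwise.

The Chinese remainder theorem extends this to squarefree moduli. Prime powers are explicitly left untreated in [2], and they behave differently. Göbel, Lagodzinski and Seidel [11] showed that the four-vertex path is easy modulo 2 but hard modulo 4. Boolean domains have been classified for all moduli [12]. I know of no earlier classification modulo 4 even for trees, and of no bounded-degree version of the theorem above.

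### 1.2 New results

We need three definitions. Let $q=p^\ell$ be a prime power.

**Survivors.** Work with formal integer combinations $\sum c_FF$ of isomorphism types, starting from $1\cdot H$. For $n=|V(H)|,\dots,0$, examine each type $F$ with $n$ vertices. If $q$ divides $c_F|\mathrm{Aut}\,F|$, make the replacement
$$c_FF\ \longmapsto\ c_F\sum_{S\subsetneq V(F)}(-1)^{n-|S|+1}F[S].\tag{1}$$
Otherwise keep the term, and call $F$ a *$q$-survivor* of $H$. Survivors are induced substructures of $H$, possibly empty.

**Pruning.** Vertices of a graph are *twins* if they have the same neighbourhood. A *$p$-twin set* is a set of $p$ mutual twins. The graph $F^\flat$ is obtained from $F$ by repeatedly deleting $p$-twin sets until none is left. It is unique up to isomorphism (Section 3).

**Tameness.** A graph $H$ is *$p$-tame* if, for every induced subgraph $F$ and every $p$-twin set $T$ of $F$, each component of $F-T$ contains at most one neighbour of $T$.

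For simple graphs, tameness excludes a single family of induced theta graphs (Lemma 7). In particular:

- Cactus graphs, graphs without 4-cycles, and block graphs are $p$-tame for every $p$.
- Outerplanar graphs and claw-free graphs are $p$-tame for every odd $p$.
- Graphs of maximum degree at most $p$ are $p$-tame.

**Theorem 1.** Let $H$ be a graph and $k\ge2$. For a prime $p\mid k$, let $q$ be the largest power of $p$ dividing $k$. Call $p$ *bad* if $F^\flat$ is nontrivial for some $q$-survivor $F$ of $H$.

**(a)** If $p$ is bad, then for some constant $\Delta$, $\#_k\mathrm{Hom}(H)$ is $\#_p\mathrm P$-hard on inputs of maximum degree at most $\Delta$. Under the randomised Exponential Time Hypothesis (rETH), it has no $2^{o(n)}$-time algorithm on such inputs with $n$ vertices.

**(b)** Suppose that $H$ is $p$-tame for every prime $p$ with $p^2\mid k$. If no prime is bad, $\#_k\mathrm{Hom}(H)$ is solvable in polynomial time. Otherwise it is equivalent to $\#_m\mathrm{SAT}$, where $m$ is the product of the bad primes.

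For prime $k$ the hypothesis of (b) is empty, and the only survivor is $H^{*p}$. So Theorem 1 contains the Bulatov–Kazeminia theorem, which our proof does not use.

**Theorem 2.** For every structure $H$ and every $q=p^\ell$, the problem $\#_q\mathrm{Hom}(H)$ is equivalent to the finite collection of problems $\#_p\mathrm{Ret}(F)$, where $F$ ranges over the $q$-survivors of $H$.

We do not obtain a dichotomy for all graphs when $k$ has a square factor. The next theorem shows what that would require.

**Theorem 3.** For every structure $\Gamma$ and prime $p$, there is a simple graph $H$ such that $\#_{p^2}\mathrm{Hom}(H)$ is equivalent to $\#_p\mathrm{Hom}(\Gamma)$. Moreover, the dichotomy "polynomial time or $\#_p\mathrm P$-hard" holds either for all or for none of the following families:

1. simple graphs modulo $p^2$;
2. all structures modulo $p$;
3. all structures modulo all powers of $p$.

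The second family is the general modular counting CSP, whose classification is open [3, 16].

## 2. From prime powers to primes

The size $\|G\|$ of a structure is its number of vertices plus its number of tuples. Let $\kappa$ denote the maximum degree of an instance plus its number of pinned vertices.

A reduction is *sparse* if each query has size $O(\|G\|+1)$, and its $\kappa$ is bounded by a function of the input's $\kappa$. Sparse reductions compose. All reductions in this section are sparse.

The first lemma is an analogue, for a fixed target, of the equality $\mathrm{Mod}_{p^\ell}\mathrm P=\mathrm{Mod}_p\mathrm P$ [1]. For the Boolean case, compare [12].

**Lemma 4 (lifting).** For every structure $F$, $\#_{p^\ell}\mathrm{Ret}(F)$ reduces sparsely to $\#_p\mathrm{Ret}(F)$.

*Proof.* It suffices to reduce modulus $p^\ell$ to modulus $p^{\ell-1}$ for $\ell\ge2$. Suppose an instance has $N$ solutions and unpinned vertices $v_1,\dots,v_n$.

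There are $N^p-N$ nonconstant $p$-tuples of solutions. Classify each by the first vertex $v_i$ at which its members do not all agree, and by the nonconstant vector $a\in V(F)^p$ of their values there. Let $N_{i,a}$ be the size of this class.

The number $N_{i,a}$ is itself a pinned count. Take $p$ copies of the instance, identify the copies of each of $v_1,\dots,v_{i-1}$, and pin the $j$th copy of $v_i$ to $a_j$.

Cyclically shifting $a$ preserves $N_{i,a}$, and every nonconstant $a$ has exactly $p$ shifts. If $A$ is a set of representatives of these orbits, then
$$N=N^p-p\sum_{i=1}^n\sum_{a\in A}N_{i,a}.$$
By the binomial theorem, $N\bmod p^{\ell-1}$ determines $N^p\bmod p^\ell$. So it suffices to query $N$ and the $N_{i,a}$ modulo $p^{\ell-1}$. Each query has size at most $p\|G\|$ and parameter at most $p\kappa+p$. ∎

The second lemma uses Lovász's Möbius inversion [18]. Linear combinations of targets over prime fields were studied in [17].

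**Lemma 5 (extraction).** Let $f=\sum_j c_j\hom(\cdot,F_j)$ be a finite integer combination of pairwise nonisomorphic targets. Let $F$, with coefficient $c$, have the most vertices and, subject to that, the most tuples. Then
$$c\,|\mathrm{Aut}\,F|\,\mathrm{ret}(G,\tau;F)$$
is a fixed integer combination of values of $f$ on sparse queries. In particular, if $q\nmid c|\mathrm{Aut}\,F|$, then $\#_p\mathrm{Ret}(F)$ reduces sparsely to computing $f$ modulo $q$.

*Proof.* Form $G^+$ from the disjoint union of $G$ and $F$ by identifying each pinned vertex $v$ with $\tau(v)$. For a partition $\pi$ of $V(F)$, let $G^+/\pi$ be obtained by identifying the vertices in each block. Put $\mu(\pi)=\prod_{b\in\pi}(-1)^{|b|-1}(|b|-1)!$. By Möbius inversion,
$$\sum_\pi\mu(\pi)\hom(G^+/\pi,F_j)$$
counts the homomorphisms $G^+\to F_j$ that are injective on $V(F)$.

By the choice of $F$, an injective homomorphism $F\to F_j$ is an isomorphism. So this count is zero unless $F_j=F$. Each automorphism of $F$ has exactly $\mathrm{ret}(G,\tau;F)$ extensions to $G^+$, as composition with its inverse shows. Hence
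$$\sum_\pi\mu(\pi)f(G^+/\pi)=c\,|\mathrm{Aut}\,F|\,\mathrm{ret}(G,\tau;F).$$
Suppose $c|\mathrm{Aut}\,F|=p^eu$ with $e<\ell$ and $p\nmid u$. Then the residue of the right side modulo $p^\ell$ determines $\mathrm{ret}(G,\tau;F)$ modulo $p$. ∎

**Proof of Theorem 2.** The number of vertex-surjective homomorphisms $G\to F$ is
$$\sum_{S\subseteq V(F)}(-1)^{|V(F)|-|S|}\hom(G,F[S]).$$
The group $\mathrm{Aut}\,F$ acts freely on these homomorphisms, so its order divides this number. Therefore replacement (1) preserves homomorphism counts modulo $q$.

List the survivors as $F_1,\dots,F_r$ in nonincreasing lexicographic order of (vertices, tuples), with coefficients $c_1,\dots,c_r$. Put $f_i=\sum_{j\ge i}c_j\hom(\cdot,F_j)$. Then $\hom(\cdot,H)\equiv f_1\pmod q$. By Lemma 4, $\#_q\mathrm{Hom}(H)$ reduces to the problems $\#_p\mathrm{Ret}(F_i)$.

Conversely, suppose we can compute $f_i$ modulo $q$. Lemma 5 solves $\#_p\mathrm{Ret}(F_i)$. Lemma 4 then gives $\hom(\cdot,F_i)$ modulo $q$, and subtraction gives $f_{i+1}$ modulo $q$. Since $r$ is a constant, every $\#_p\mathrm{Ret}(F_i)$ reduces sparsely to $\#_q\mathrm{Hom}(H)$. ∎

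**The case $q=p$.** Here $f_1-\hom(\cdot,H^{*p})$ vanishes modulo $p$, and every target in it has an automorphism group of order prime to $p$. Collect isomorphic terms and discard those with coefficient divisible by $p$. If any term remained, Lemma 5 with $G$ empty would give $c|\mathrm{Aut}\,F|\equiv0\pmod p$, a contradiction. So $H^{*p}$ is the only $p$-survivor.

## 3. Twins

First we check that $F^\flat$ is well defined. If two $p$-twin sets lie in the same twin class, deleting either gives isomorphic graphs. Otherwise they are disjoint, and each remains a twin set after the other is deleted. Uniqueness follows by induction on $|V(F)|$.

**Lemma 6.** For every graph $F$, $\#_p\mathrm{Ret}(F^\flat)$ reduces sparsely to $\#_p\mathrm{Ret}(F)$. If $F$ is $p$-tame, the two problems are equivalent.

*Proof.* Tameness passes to induced subgraphs, so it suffices to treat the deletion of one $p$-twin set $T$.

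Apply a cyclic permutation of $T$ to the images of all unpinned vertices. Adjacency depends only on twin classes, so this defines an action of $\mathbb Z_p$ on the solutions. Modulo $p$ we may therefore count only the fixed solutions, which send no unpinned vertex into $T$. In particular, an instance with no pin in $T$ has congruent counts in $F$ and $F-T$. This proves the first claim.

Now let $F$ be tame, and let $(G,\tau)$ be an instance. Return zero if the pins already violate an edge. Otherwise let $U$ be the set of vertices pinned into $T$, and mark their neighbours in $G-U$. We must count the pinned homomorphisms $G-U\to F-T$ that send every marked vertex to a neighbour of $T$.

This count is a product over the components of $G-U$. A component without marked vertices needs one query. In any other component, tameness forces all marked vertices to have the same image $b\in N(T)\setminus T$. For each such $b$, pin them all to $b$, counting zero if this conflicts with $\tau$, and add the answers. ∎

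Let $\Theta_{p,r}$ consist of two vertices joined by $p$ paths of length two and one further path of length $r\ge1$, all internally disjoint.

**Lemma 7.** A simple graph is $p$-tame if and only if it has no induced $\Theta_{p,r}$ for any $r\ge1$.

*Proof.* In $\Theta_{p,r}$, the midpoints of the first $p$ paths form a twin set violating tameness. Conversely, suppose $F$ and $T$ violate tameness. The set $T$ is independent because $F$ has no loops. Take a shortest path in $F-T$ between distinct neighbours of $T$. It is induced, and its interior has no neighbour of $T$. Together with $T$ it induces some $\Theta_{p,r}$. ∎

The graph $\Theta_{p,r}$ has a 4-cycle, an edge lying on two cycles, and a vertex of degree $p+1$. It is 2-connected and not complete. For $p\ge3$ it contains $K_{2,3}$ and an induced claw. This justifies the examples in Section 1.2.

## 4. Hardness in the absence of $p$-twin sets

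**Proposition 8.** Let $F$ be a nontrivial graph with no $p$-twin set. From a 3-CNF $\varphi$ one can construct in polynomial time a pinned simple graph $(G,\tau)$ such that
$$\mathrm{ret}(G,\tau;F)\equiv\#\mathrm{sat}(\varphi)\pmod p.$$
The size of $G$ is linear in the number of variables and clauses of $\varphi$. Its parameter $\kappa$ is bounded in terms of $F$ and $p$.

Here $F$ may have automorphisms of order $p$, as survivors for higher powers of $p$ often do. Following an idea of [2], we obtain gadgets from the automorphisms of direct powers. We show that every Boolean relation can be implemented, and that pinned vertices can be copied.

### 4.1 Products

A *bigraph* is a bipartite graph with specified sides $X,Y$ and at least one edge. Maps between bigraphs preserve sides. The product of two bigraphs has sides $X\times X'$ and $Y\times Y'$, with coordinatewise adjacency. The single edge is the *unit*.

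A bigraph is *reduced* if it is connected and has no two distinct twins. A product is reduced exactly when all its factors are. Indeed, neighbourhoods multiply, and walks of equal parity can be padded to equal length.

A reduced nonunit has at least two vertices on each side. It is *prime* if it is not a product of two nonunits. By induction on size, every reduced nonunit is a product of primes.

The next lemma is a bipartite form of McKenzie's factorisation theorem [19]; compare [2]. Our proof adapts the convexity argument familiar from Cartesian products [13].

**Lemma 9.** Let $\sigma:\prod_{i\in I}P_i\to\prod_{j\in J}Q_j$ be an isomorphism between products of primes. There are a bijection $\pi:I\to J$ and isomorphisms $\sigma_i:P_i\to Q_{\pi(i)}$ such that $\sigma(v)_{\pi(i)}=\sigma_i(v_i)$ for every vertex $v$.

*Proof.* In a reduced bigraph, allow a step between vertices $u,v$ that have a common neighbour, and give it length
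$$\lambda(u,v)=\log\frac{|N(u)|\,|N(v)|}{|N(u)\cap N(v)|^2}.$$
This is zero for $u=v$ and positive otherwise. Shortest sequences of steps define a finite metric $d$ on each side, and isomorphisms preserve it.

In a product, a step is a step in every coordinate, and $\lambda$ is additive. Hence
$$d(u,v)=\sum_i d(u_i,v_i).\tag{2}$$
For "$\ge$", project a sequence of steps. For "$\le$", change one coordinate at a time.

Call a subset of a side *convex* if, whenever it contains $u$ and $v$, it contains every $z$ with $d(u,z)+d(z,v)=d(u,v)$. By (2), a set defined by fixing some coordinates is convex. Also by (2), a convex set containing $u,v$ contains every point that takes each coordinate from $u$ or $v$. So every convex set is the product of its projections.

Fix an edge $xy$ of $\prod P_i$. Let $L_i\cong P_i$ be induced by the vertices that agree with $x$ or $y$ outside coordinate $i$. Define $M_j\cong Q_j$ in the same way from the edge $\sigma(x)\sigma(y)$.

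Both sides of $\sigma(L_i)$ are convex. Thus $\sigma(L_i)$ is a product of induced subgraphs of the $Q_j$, each containing the projection of the base edge. Since $P_i$ is prime, all but one of these subgraphs are units. So $\sigma(L_i)\subseteq M_j$ for some $j$.

Symmetrically, $\sigma^{-1}(M_j)\subseteq L_{i'}$ for some $i'$. Then $L_i\subseteq L_{i'}$, so $i=i'$ and $\sigma(L_i)=M_j$. This defines the bijection $\pi$ and the maps $\sigma_i$.

Finally, by (2), the unique vertex of $L_i$ nearest to $v$ on its side is the one with $i$th coordinate $v_i$. The same holds for $M_j$. Since $\sigma$ preserves distances, the formula follows. ∎

### 4.2 Gadgets

Fix a finite set $\Lambda$ of labels, each assigned a side. A *gadget* is a bipartite graph $G$ with specified sides that contains $\Lambda$ as an independent set. Its other vertices are *internal*.

A *model* $M=(B,w,\alpha)$ consists of a bigraph $B$, weights $w:V(B)\to\mathbb F_p^*$, and a side-preserving map $\alpha:\Lambda\to V(B)$. Isomorphisms of models preserve $w$ and $\alpha$. Define
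$$Z_G(M)=\sum_{\substack{f:G\to B\\ f|_\Lambda=\alpha}}\ \prod_{v\in V(G)\setminus\Lambda}w(f(v))\ \in\mathbb F_p,$$
where $f$ ranges over homomorphisms. Gluing gadgets along $\Lambda$ multiplies their values. Taking the product of models, with weights multiplied, also multiplies values.

We need a weighted form of the argument of Lovász and of Faben and Jerrum [6, 18].

**Lemma 10.** (i) Restricting a model to the fixed vertices of an automorphism of order $p$ preserves every $Z_G$.

(ii) Suppose two models have reduced bigraphs, have no automorphisms of order $p$, and agree on all gadgets. Then they are isomorphic.

*Proof.* (i) The automorphism acts on the homomorphisms $f$ and preserves their weights. The orbits of size $p$ contribute zero. The remaining homomorphisms map into the fixed vertices.

(ii) Turn a model into a two-sorted structure $A$ as follows. Replace each vertex $v$ by $w(v)\in\{1,\dots,p-1\}$ twins. For each label $c$, add a unary relation $U_c$ on the side opposite to $c$, consisting of all copies of the neighbours of $\alpha(c)$.

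Since $B$ is reduced, the twin classes of $A$ are exactly the sets of copies, and $U_c$ determines $\alpha(c)$. So an isomorphism of these structures induces an isomorphism of models. The kernel of $\mathrm{Aut}\,A\to\mathrm{Aut}\,M$ is a product of symmetric groups of degree less than $p$. By Cauchy's theorem $p\nmid|\mathrm{Aut}\,M|$, so $p\nmid|\mathrm{Aut}\,A|$.

Let $A,A'$ come from the two models. Any structure $K$ of this signature becomes a gadget when each label $c$ is joined to the vertices in $U_c$. Thus $\hom(K,A)\equiv\hom(K,A')\pmod p$ for all $K$.

Write $\mathrm{inj}$ for the number of injective homomorphisms. We have $\hom(K,A)=\sum_\pi\mathrm{inj}(K/\pi,A)$, summing over partitions that respect the sides. Induction on $|V(K)|$ gives $\mathrm{inj}(K,A)\equiv\mathrm{inj}(K,A')$ for all $K$. In particular,
$$\mathrm{inj}(A,A')\equiv|\mathrm{Aut}\,A|\not\equiv0\pmod p,$$
and likewise $\mathrm{inj}(A',A)\ne0$. Finite structures with injective homomorphisms in both directions are isomorphic. ∎

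Now fix a product of primes $B=B_1\times\dots\times B_s$, where $B_i$ has sides $X_i,Y_i$. Fix nonzero weights $w$ on $B$; they need not factorise.

Take a *constant label* $c_v$ for each vertex $v$ of $B$, and $r$ further labels on side $X$, called *ports*. For $t\in X^r$, let $\alpha_t$ send each $c_v$ to $v$ and send the ports to $t$. A gadget $G$ *computes* the function $g(t)=Z_G(B,w,\alpha_t)$. Write $t^{(i)}\in X_i^r$ for the tuple of $i$th coordinates of $t$.

**Lemma 11.** Let $R_i\subseteq X_i^r$ be nonempty, and put
$$R=\{t\in X^r:t^{(i)}\in R_i\text{ for all }i\}.$$
Some gadget, with a label in each component, computes the indicator function of $R$. The same holds with $Y$ in place of $X$.

*Proof.* It suffices to find, for each $t\notin R$, a gadget that is zero at $t$ and nonzero throughout $R$. Its components without labels contribute nonzero constant factors and can be deleted. Gluing $p-1$ copies of each resulting gadget then gives the indicator function.

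Suppose there is no such gadget for some $t\notin R$. Then every computed function $g$ satisfies
$$\prod_{u\in R}g(u)=g(t)^{p-1}\prod_{u\in R}g(u).$$
Let $M$ be the product of the models $(B,w,\alpha_u)$ for $u\in R$. Let $M'$ be the product of $M$ with $p-1$ copies of $(B,w,\alpha_t)$. The identity says that $M$ and $M'$ agree on all gadgets.

Both underlying bigraphs are products of copies of the $B_i$. Give a coordinate the *type* $(i,a)$ if it is a copy of $B_i$ in which each $c_v$ sits at $v_i$ and the ports sit at $a$. All types in $M$ have $a\in R_i$. Since $t\notin R$, some type occurs in $M'$ but not in $M$.

We claim that any isomorphism between labelled products of this kind, whatever their weights, simply matches coordinates of equal type. By Lemma 9, it sends a coordinate of type $(i,a)$ to one of type $(j,b)$ through an isomorphism $\psi:B_i\to B_j$. The constant labels give $\psi(v_i)=v_j$ for every vertex $v$ of $B$. If $i\ne j$, we could change $v_j$ while keeping $v_i$ fixed, which is impossible. So $i=j$ and $\psi$ is the identity. The ports then give $a=b$, proving the claim.

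Consequently, the fixed vertices of an automorphism of order $p$ form another product of this kind, with one coordinate for each cycle of the coordinate permutation. This product has nonzero weights and the same *set* of types as before.

Apply Lemma 10(i) to $M$ and $M'$ until neither has an automorphism of order $p$. By Lemma 10(ii), the resulting models are isomorphic. Their sets of types differ, contradicting the claim. ∎

### 4.3 Proof of Proposition 8

**Passing to a bigraph.** Take a nontrivial component $C$ of $F$. Contract each twin class to one vertex, weighted by the size of the class, to obtain $\bar C$. All weights lie in $\{1,\dots,p-1\}$.

If $C$ is bipartite, let $B=\bar C$. Otherwise let $B$ be the bipartite double cover of $\bar C$, with the same weights on both sides. In either case $B$ is reduced. It is not the unit because $C$ is nontrivial.

Consider a bipartite input with specified sides, side-preserving pins in $B$, and a pin in each component. Replace each pin by a representative of its twin class in $F$. The pinned count in $F$ is then congruent to the weighted count in $B$, where only unpinned vertices carry weights. So it suffices to construct such an input for $B$.

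**The gadgets.** Factor $B=B_1\times\dots\times B_s$ into primes. Since $B_1$ is connected and $|X_1|\ge2$, two distinct vertices of $X_1$ have a common neighbour. Extend them by the same other coordinates to vertices $a,b\in X$. These have a common neighbour $e\in Y$. Regard $a,b$ as truth values.

Lemma 11 applies to every nonempty subset of $\{a,b\}^r$. It therefore gives gadgets for Boolean equality and for each kind of clause. It also gives a one-port gadget for $\{v\}$, for every vertex $v$ of $B$.

**The construction.** Replace each variable of $\varphi$ by copies. Their number is the least multiple of $p-1$ that is at least two and at least the variable's number of occurrences. Give each occurrence its own copy, and impose Boolean equality on consecutive copies.

Let $N$ be the least multiple of $p-1$ that is at least the total number of copies and constraints. Create layers $0,\dots,N$, where layer $j$ has a vertex $c_v^j$ for each $v\in V(B)$. Pin $c_v^0$ to $v$. There are no other pins. Then add the following.

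1. For each $j\ge1$ and each $v$, attach the gadget for $\{v\}$, with port $c_v^j$ and constant labels in layer $j-1$. Also join $c_v^j$ to $c_{v'}^{j-1}$ for one neighbour $v'$ of $v$.
2. Attach the gadget of each clause and each equality constraint to its variable copies, taking its constant labels from a layer of its own.
3. Join each variable copy to $c_e^j$ in a layer $j$ of its own.

The resulting graph is simple and bipartite, and has a pin in every component. Its size is linear and its parameter $\kappa$ is bounded.

**The count.** Sum first over the internal vertices of all gadgets. By induction on $j$, a nonzero contribution must send every $c_v^j$ to $v$. The remaining gadgets then require exactly that the copies encode a satisfying assignment. In that case the extra edges are satisfied too.

The weight of such an assignment is a product of $(p-1)$th powers in $\mathbb F_p^*$, by the choice of $N$ and of the numbers of copies. So each satisfying assignment contributes 1. ∎

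## 5. Proof of Theorem 1, and examples

**(a)** Let $F$ be a $q$-survivor with $F^\flat$ nontrivial. Proposition 8, Lemma 6 and Theorem 2 give
$$\#_p\mathrm{SAT}\le\#_p\mathrm{Ret}(F^\flat)\le\#_p\mathrm{Ret}(F)\le\#_q\mathrm{Hom}(H)\le\#_k\mathrm{Hom}(H).$$
The first reduction produces instances of linear size and bounded $\kappa$, and the others are sparse. So all final queries have linear size and bounded degree.

A $2^{o(n)}$ algorithm on these queries would solve $\#_p\mathrm{SAT}$ in time subexponential in the number of variables plus clauses. For every $\varepsilon>0$, the sparsification lemma [14] writes an $n$-variable 3-CNF as a disjunction of at most $2^{\varepsilon n}$ 3-CNFs with $O_\varepsilon(n)$ clauses, in time $2^{\varepsilon n}\mathrm{poly}(n)$. If the original formula has at most one solution, so does each of these, and its count modulo $p$ decides satisfiability.

Thus 3-SAT with at most one solution would be solvable in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$. By [4], 3-SAT would then have randomised algorithms with the same bounds, contradicting rETH.

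**(b)** By the Chinese remainder theorem we can treat each prime power $q$ separately.

If $p$ is bad, then $\#_q\mathrm{Hom}(H)$ is equivalent to $\#_p\mathrm{SAT}$. One direction was proved in (a). The other follows from Theorem 2, since each $\#_p\mathrm{Ret}(F)$ lies in $\#_p\mathrm P$.

Suppose $p$ is not bad, and let $F$ be a survivor. If $q=p$, then $p\nmid|\mathrm{Aut}\,F|$. So $F$ has no $p$-twin set, and $F=F^\flat$ is trivial. If $q>p$, then $F$ is $p$-tame, and Lemma 6 reduces $\#_p\mathrm{Ret}(F)$ to the trivial target $F^\flat$. In both cases Theorem 2 gives a polynomial-time algorithm modulo $q$.

Finally, the problems $\#_p\mathrm{SAT}$ for the bad primes are together equivalent to $\#_m\mathrm{SAT}$. ∎

**Corollary 12.** Let $H$ be any nontrivial graph without distinct twins. If $k\nmid|\mathrm{Aut}\,H|$, then $\#_k\mathrm{Hom}(H)$ is $\#_p\mathrm P$-hard for some prime $p\mid k$, even on inputs of bounded degree.

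*Proof.* Some maximal prime-power divisor $q$ of $k$ does not divide $|\mathrm{Aut}\,H|$. Then $H$ is itself a $q$-survivor, and $H^\flat=H$. ∎

For the four-vertex path, this recovers the example of [11].

The cactus $H_5$ of [9] is a 12-cycle with pendant paths of lengths $0,1,2,0,1,2,\dots$. It has no twins, and its automorphism group $\mathbb Z_4$ acts freely on its vertices. So it is easy for $k=2$ and $k=4$, and hard for every other $k\ge2$.

**The degree bound must depend on $H$.** Fix $\Delta$, and consider the families $\mathcal F$ of subsets of $[n]$ such that:

- $[n]\in\mathcal F$;
- every set of size at most $\Delta$ lies in an even number of members of $\mathcal F$.

These are affine conditions over $\mathbb F_2$, and the full power set satisfies them for $n>\Delta$. So there are at least $2^{2^n-O(n^\Delta)}$ such families. At most $n!\,2^{(3/4)2^n}$ families are invariant under a nonidentity permutation of $[n]$. For large $n$ we can therefore choose $\mathcal F$ with no such symmetry and with more than $n+1$ members.

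The incidence graph $H$ of $\mathcal F$ is then asymmetric and nontrivial, so it is hard modulo 2. However, every connected input with an edge and maximum degree at most $\Delta$ has an even count. To see this, fix the images of the side mapped into $[n]$. Each vertex on the other side then has an even number of choices.

## 6. Graphs modulo $p^2$ capture all structures modulo $p$

We prove Theorem 3 by two encodings, in the spirit of Feder and Vardi's reductions for decision problems [7]. We may assume that the signature of $\Gamma$ is nonempty.

### Step 1: an edge-coloured graph

Let $D=V(\Gamma)$. Build a loopless edge-coloured graph $W$ with the following disjoint parts: the set $D$, the set of tuples of each relation $R$, and a copy $D_{R,j}$ of $D$ for each position $j$ of each $R$.

Join each tuple $t\in R$ to the copy of $t_j$ in $D_{R,j}$, with colour $(R,j,+)$. Join each element of $D$ to its copy in $D_{R,j}$, with colour $(R,j,-)$. Add isolated vertices so that $|V(W)|\equiv1\pmod p$.

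We claim that $\#_p\mathrm{Hom}(W)$ is equivalent to $\#_p\mathrm{Hom}(\Gamma)$.

Given an input for $\Gamma$, remove the elements that occur in no tuple; each contributes a factor $|D|$. Create a vertex for each remaining element and each tuple. Join each $R$-tuple to its $j$th entry by a new two-edge path coloured $(R,j,+),(R,j,-)$. The colours force the midpoint into $D_{R,j}$, and hence force the ends into $R$ and $D$. So the count is preserved.

Conversely, it suffices to treat a connected input for $W$ with at least one edge. Each colour joins two specified, distinct parts. So there are at most two consistent assignments of parts to the input's vertices.

For each assignment, create one variable for every vertex assigned to $D$ or to a copy of $D$. For every vertex assigned to $R$, create a tuple of variables constrained by $R$. Each edge now demands equality of two variables, and we identify them. Adding the counts of these inputs for $\Gamma$ proves the claim.

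### Step 2: colours as distances

Number the colours $1,\dots,h$. The graph $H$ has $p$ *roots*, at level 0. At each level $j\in\{1,\dots,h\}$ it has vertices $(x,j,c)$, for $x\in V(W)$ and $c\in\mathbb Z_{p^2}$. Its edges join:

- every root to every $(x,1,0)$;
- $(x,j,c)$ to $(x,j+1,0)$, for $j<h$;
- $(x,j,c)$ to $(y,j,c')$, whenever $xy$ has colour $j$.

This graph is simple.

Let $G$ be a nonempty simple graph. Call a vertex $u$ *central* if every vertex is within distance $h$ of it. For central $u$, form an edge-coloured graph $G_u$ from $G-u$ as follows. Give colour $j$ to each edge whose ends are both at distance $j$ from $u$, and contract all other edges. We claim that
$$\hom(G,H)\equiv p\sum_{u\text{ central}}\hom(G_u,W)\pmod{p^2}.\tag{3}$$

Group the homomorphisms $G\to H$ by forgetting the choice of root and all third coordinates. The size of a group is a product with one factor for each vertex of $G$. This factor is:

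- $p$, for a vertex at level 0;
- $1$, for a vertex at a positive level with a neighbour one level lower;
- $p^2$, for any other vertex.

A vertex of minimum level contributes $p$ or $p^2$. So a group has nonzero size modulo $p^2$ exactly when one vertex $u$ is at level 0 and every other vertex has a lower neighbour. Its size is then $p$.

Levels of adjacent vertices differ by at most one. The condition therefore says exactly that each vertex's level is its distance from $u$. The choices of first coordinates are then precisely the homomorphisms $G_u\to W$. This proves (3), and reduces $\#_{p^2}\mathrm{Hom}(H)$ to $\#_p\mathrm{Hom}(W)$.

For the converse, let $K$ be a loopless input for $W$. Build $G$ from a vertex $u$ and a path $u,x_1,\dots,x_h$ for each $x\in V(K)$. For each edge $xy$ of colour $j$, add the edge $x_jy_j$. Attach two further paths of length $h$ at $u$.

The vertex $u$ is central. Every other vertex is at distance more than $h$ from the end of one of the two extra paths, so $u$ is the only central vertex. Moreover, $G_u$ is $K$ together with two isolated vertices. By (3),
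$$\hom(G,H)\equiv p\,|V(W)|^2\hom(K,W)\equiv p\hom(K,W)\pmod{p^2}.$$
This proves the first assertion of Theorem 3.

It follows that a dichotomy for family 1 gives one for family 2. The problem $\#_p\mathrm{Ret}(F)$ is equivalent to the homomorphism problem for $F$ expanded by all singleton unary relations. So, by Theorem 2, a dichotomy for family 2 gives one for family 3. Finally, family 3 contains family 1. ∎
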